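\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\st}{\mathrm{st}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Constructing Lagrangian surfaces with few double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ekholm, Eliashberg, Murphy and Smith proved an $h$-principle for Lagrangian immersions with few double points in symplectic manifolds of dimension $>4$. We extend it to simply connected symplectic $4$-manifolds. For all but finitely many non-orientable surfaces it holds unchanged. For oriented surfaces in a class $A$, of genus at least a constant times $1+\|A\|$, every Hamiltonian regular homotopy class attains Whitney's lower bound up to an error linear in $\|A\|$, and attains it exactly if the self-intersection number is sufficiently negative. The order of the error is optimal. In blow-ups of $\R^4_\st$ Whitney's bound is attained by all oriented surfaces other than null-homologous tori.
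\end{abstract}

\maketitle

\section{Introduction}
\subsection*{Lagrangian self-intersections in dimension four}
Let $f\colon L\to X$ be a Lagrangian immersion of a closed connected $n$-manifold. If $f$ is self-transverse, write $\SI(f)$ for its number of double points and $I(f)$ for their algebraic count. The count is taken with signs if $n$ is even and $L$ is oriented, and mod $2$ otherwise. We call a Lagrangian regular homotopy $f_t$ \emph{Hamiltonian} if the closed forms $\om(\p_tf_t,df_t(\cdot))$ are exact. Let $s(f)$ be the least value of $\SI$ in the Hamiltonian regular homotopy class of $f$. Then $s(f)\ge|I(f)|$, which we refer to as Whitney's bound.

Ekholm, Eliashberg, Murphy and Smith \cite[Theorem 1.1]{EEMS} showed that this bound is off by at most $2$ if $X$ is simply connected and $n>2$, assuming infinite Gromov width when $n=3$. For $n=2$ their estimate would read
\begin{equation}\label{eq:N}
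s(f)\le\begin{cases}
1,&\text{if $L$ is non-orientable and $I(f)=1$};\\
2,&\text{if $L$ is non-orientable and $I(f)=0$};\\
|I(f)|,&\text{if $L$ is oriented and $I(f)<0$};\\
|I(f)|+2,&\text{if $L$ is oriented and $I(f)\ge0$}.
\end{cases}
\end{equation}
Here $X$ is oriented by $\om^2$, so that an oriented surface in the class $A$ has
\begin{equation}\label{eq:I}
2I(f)=A\cdot A+\chi(L).
\end{equation}
The opposite sign convention is used in \cite{EEMS}, see \cite{LS}.

The proof in \cite{EEMS} rests on the Whitney trick and on loose Legendrians, and neither is available for $n=2$. For exact immersions into $\R^4_\st$, that paper appeals to the explicit constructions of Sauvaget \cite{Sa}. We know of no corresponding result in general $4$-manifolds. The flexibility theorems of Lin \cite{Lin} and Dimitroglou Rizell \cite{DR2} do apply in this dimension, but they need sufficiently many stabilizations, and closing these up costs double points. Our main result is the following.

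\begin{thm}\label{thm:main}
Let $X$ be a simply connected symplectic $4$-manifold with $H_2(X)$ finitely generated, and let $\|\cdot\|$ be a word length on $H_2(X)$. There is a constant $C$ such that the following hold for every Lagrangian immersion $f\colon L\to X$ of a closed connected surface.
\begin{enumerate}
\item If $L$ is non-orientable and $\chi(L)\le-C$, then \eqref{eq:N} holds.
\item Let $L$ be oriented, and put $A=f_*[L]$ and $\rho=C(1+\|A\|)$. If the genus of $L$ is at least $\rho$, then
\[
s(f)\le|I(f)|+\rho,\qquad\text{and}\qquad s(f)=|I(f)|\quad\text{if }I(f)\le-\rho.
\]
\end{enumerate}
\end{thm}

In particular, \eqref{eq:N} holds for all but finitely many $L$ in each homology class. A sum of copies of fixed surfaces representing $A$ can have on the order of $\|A\|^2$ double points of each sign. Part (2) says that they can be cancelled against each other up to a linear remainder. This remainder cannot be reduced in general.

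\begin{thm}\label{thm:sharp}
There are a closed simply connected symplectic $4$-manifold $X$ and a class $A\in H_2(X)$ with $A\cdot A=2$ with the following property. For all $d\ge1$ the class $dA$ is represented by Lagrangian immersions of oriented surfaces of every genus, and each of them satisfies $s(f)\ge I(f)+2d$.
\end{thm}

The surfaces in Theorem \ref{thm:sharp} with $-d<I(f)\le0$ have genus greater than $d^2$. Hence neither the error term nor the threshold for $I(f)$ in Theorem \ref{thm:main}(2) can be replaced by $o(\|A\|)$, and \eqref{eq:N} is false without some restriction.

\begin{Remark}\label{rem:threshold}
Let $\chi_a$ be the largest Euler characteristic of a connected embedded non-orientable Lagrangian in the class $a\in H_2(X;\Z_2)$, see \cite{DHL,Ev}. We prove \eqref{eq:N} for all non-orientable $L$ in this class with $\chi(L)\le\chi_a$. If $\chi(L)>\chi_a+4$ then \eqref{eq:N} fails, as one sees by Lagrange surgery.
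\end{Remark}

\subsection*{Surfaces of arbitrary genus}
In several basic manifolds no lower bound on the genus is needed.

\begin{thm}\label{thm:all}
Let $f\colon L\to X$ be a Lagrangian immersion of a closed connected surface.
\begin{enumerate}
\item Inequality \eqref{eq:N} holds if $X$ is simply connected and $f$ is null-homologous. It also holds if $X$ is $\C P^2$, $T^*S^2$, or $S^2\times S^2$ with factors of equal area.
\item Let $L$ be oriented, and let $X$ be $\C P^2$, $T^*S^2$, a product $S^2\times S^2$, or a blow-up of $\R^4_\st$ in finitely many balls of arbitrary sizes. Then $s(f)=|I(f)|$, unless $f$ is a null-homologous torus, in which case $s(f)\in\{0,2\}$.
\end{enumerate}
\end{thm}

For example, every Maslov class and every Liouville class on a surface of genus $g\ge2$ are realized together by an immersion into $\R^4_\st$ with $g-1$ double points. The independence of these two classes is a general phenomenon.

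\begin{thm}\label{thm:homotopy}
If $f$ and $g$ are homotopic Lagrangian immersions of a closed connected surface into any symplectic $4$-manifold, then $s(f)\le s(g)+2$.
\end{thm}

We do not know whether the genus hypothesis can be dropped from the first inequality in Theorem \ref{thm:main}(2). We also do not know whether Theorem \ref{thm:all}(2) extends to all toric surfaces.

Our constructions use surfaces with conical points, as in \cite{EEMS,EM}. Singular Lagrangian surfaces of this kind go back to Givental \cite{Gi}. The use of cones over stabilized unknots, and of cobordisms to modify them, follows Nemirovski and Siegel \cite{NS} and Lin \cite{Lin}. The idea of changing an action class by spiralling is taken from \cite{EM}, where it creates many double points. The substitute for the Whitney trick is Lemma \ref{lm:cancel}, which cancels $ab$ pairs of double points at a cost proportional to $a+b$.

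\subsection*{Plan of the paper}
Section \ref{sec:knots} collects cobordisms between stabilized Legendrian knots. In Section \ref{sec:conical} we show that one suitable conical point suffices to reach every Hamiltonian regular homotopy class, and we cancel double points in blocks. The theorems above are proved in Section \ref{sec:proofs}. Appendix \ref{sec:explicit} contains the explicit spheres needed in blow-ups of $\R^4_\st$.

\section{Stabilized Legendrian knots}\label{sec:knots}
\subsection{Stabilization and cobordisms}
Let $U=\R^2\cap S^3$ be the standard Legendrian unknot, and let $S_\pm$ denote the addition of a zigzag to a front. By \cite{EF}, every Legendrian unknot is isotopic to some $S_+^aS_-^bU$ and is determined by $\tb=-1-a-b$ and $\rot=a-b$. We call $a+b$ its \emph{depth}, and we put $U_*=S_+S_-U$.

A \emph{cobordism} from $\Lambda_-$ to $\Lambda_+$ is a self-transverse Lagrangian surface $\Sigma$ in a symplectization $\R\times Y$ which is cylindrical over $\Lambda_\pm$ near $\pm\infty$. For oriented cobordisms in $\R\times S^3$ we have, compare \cite{Ch},
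\begin{equation}\label{eq:tb}
\tb(\Lambda_+)-\tb(\Lambda_-)=-\chi(\Sigma)+2I(\Sigma).
\end{equation}
The same formula holds in $\R^4$ with several negative ends at different points. We use three kinds of cobordisms.
\begin{itemize}
\item A Legendrian isotopy gives an embedded cylinder \cite[Lemma 3.1]{EEMS}.
\item Let $\Lambda$ be an unknot. Pushing one branch of the front through the other near a cusp is a Legendrian regular homotopy with one self-intersection. It preserves the knot type and $\rot$ and lowers $\tb$ by $2$, so it ends at $S_+S_-\Lambda$. By \cite[Lemma 3.2]{EEMS} it gives cylinders from $\Lambda$ to $S_+S_-\Lambda$ and back, each with one double point. By \eqref{eq:tb} the first double point is negative and the second is positive.
\item A \emph{pinch} replaces two adjacent strands in the front of $\Lambda_+$ by two cusps facing each other. If $\Lambda_-$ is the result, there is an embedded cobordism with one saddle from $\Lambda_-$ to $\Lambda_+$. It is oriented if the strands point in opposite directions \cite{DR1,EHK}.
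\end{itemize}

\begin{Lemma}\label{lm:pants}
There are embedded oriented pairs of pants
\begin{enumerate}
\item from $U_*$ to the split union of two copies of $U$, with any orientations;
\item from an unknot of depth $4$ to the link of a negative double point.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), draw two standard fronts of $U$, one above the other, and pinch the two middle strands. The result has no crossings, three upward cusps and three downward cusps, so it is $U_*$. The orientations do not matter, because $U$ is isotopic to its reverse.

The link in (2) consists of $U$ and its Reeb push-off, oriented alike. Its front consists of two overlapping standard fronts with two negative crossings. The two middle strands point in opposite directions. Pinching them gives a knot with six cusps and two nugatory negative crossings, that is, an unknot with $\tb=-5$.
\end{proof}

\subsection{Twisting the cylinder over a stabilized knot}
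Let $F$ be a homotopy, through arbitrary maps, between Lagrangian immersions $f,g\colon L\to X$ of a surface. The isomorphisms $df\otimes\C$ and $dg\otimes\C$, compared along $F$, differ by an automorphism of $TL\otimes\C$. Its determinant defines a class $\mu(F)\in H^1(L;\Z)$. Integrating $\om$ over the traces of loops defines the flux $\alpha(F)\in H^1(L;\R)$. Both classes are additive under concatenation, and both are compactly supported if $F$ is.

\begin{Lemma}\label{lm:twist}
Let $K$ be a stabilized Legendrian knot in a contact $3$-manifold $Y$, and let $N\in\Z$ and $c\in\R$. There is a compactly supported homotopy $F$ in $(-\infty,0)\times Y$ from the inclusion of $(-\infty,0)\times K$ to another Lagrangian embedding, such that $\mu(F)$ and $\alpha(F)$ take the values $N$ and $c$ on an arc crossing the cylinder.
\end{Lemma}
\begin{proof}
Let $K$ be a stabilization of $K_0$. Identify a neighborhood of $K_0$ with $\R/\Z\times D$, where $D$ is a disc about $0$ in the $(y,z)$-plane and the contact form is $dz-y\,dq$. Choose a round circle $\Gamma\subset D\cap\{y>0\}$, parameterized by $\phi\in\R/\Z$, with $\int_\Gamma dz/y=1$. This is possible since, up to sign, the integral is the hyperbolic area $\iint y^{-2}dy\,dz$ enclosed by $\Gamma$, which takes all positive values. Let $Q(\phi)$ be a primitive of $dz/y$ along $\Gamma$, so that $Q(\phi+1)=Q(\phi)+1$.

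The curve $q=Q(\phi)$ on the torus $\R/\Z\times\Gamma$ is Legendrian and winds once along $K_0$. Its front has two cusps. Write $y_1(z)<y_2(z)$ for the two halves of $\Gamma$. At an intermediate height $z$, the two branches of the front are at horizontal distance
\[
\int_z^{z_{\max}}\Big(\frac1{y_1}-\frac1{y_2}\Big)dz\in(0,1).
\]
So the front has no crossings, and the curve is a stabilization of $K_0$. Reversing the direction of $K_0$ in the identification gives the other stabilization. After a contact isotopy we may therefore assume that this curve is $K$.

On the hypersurface $\R\times\R/\Z\times\Gamma$ of the symplectization use the coordinates
\[
u=e^sy,\qquad\phi,\qquad\psi=Q(\phi)-q.
\]
The Liouville form $e^s(dz-y\,dq)$ restricts to $u\,d\psi$, and the cylinder over $K$ is $\{\psi=0\}$. Fix a small $u_0>0$. Choose a function $h$ on $(0,u_0)$ that equals $0$ near $0$, equals $N$ near $u_0$, and has $\int u\,dh=c$. Then
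\[
(u,\theta)\longmapsto(u,\ \phi=\theta+h(u),\ \psi=h(u))
\]
is a Lagrangian embedding that agrees with the inclusion near both ends. The real-valued lifts of $q$ also agree there. Hence the two maps are related by a compactly supported homotopy $F$ in the symplectization of the solid torus. By Stokes' formula its flux is $\pm\int u\,dh$.

To compute $\mu(F)$, use a frame invariant under translation in $q$. The complex determinant of the cylinder over $K$ has degree $\pm1$ in $\phi$, this being the rotation number of a zigzag. The surfaces $\{\psi=th(u)\}$, $t\in[0,1]$, are Lagrangian. So in the parameterization by $(u,\phi)$ the new cylinder has the same determinant, up to homotopy fixed at the ends. Substituting $\phi=\theta+h(u)$ adds $\pm N$ turns along the arcs $\theta=\mathrm{const}$. The signs are immaterial, since $N$ and $c$ are arbitrary.
\end{proof}

\section{Lagrangian surfaces with conical points}\label{sec:conical}
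Throughout this section $X$ is a connected symplectic $4$-manifold. A \emph{conical surface} is a map $g\colon L\to X$ of a possibly disconnected surface which is a self-transverse Lagrangian immersion away from finitely many points. Near each of these points it is required to be the cone over a Legendrian unknot, in a Darboux ball that meets no other sheet. A regular point can be viewed as a conical point with link $U$. The \emph{depth} $k(g)$ is the sum of the depths of the links.

If $L$ is closed and oriented, then $dg\otimes\C$ trivializes $\det_\C g^*TX$ away from the conical points. Therefore
\begin{equation}\label{eq:rot}
\textstyle\sum_{\text{links }\Lambda}\rot(\Lambda)=\pm\langle c_1(X),g_*[L]\rangle.
\end{equation}

\subsection{Local modifications}
Let $B$ be a Darboux ball, or a disjoint union of two, near which $g(L)$ is a cone over a Legendrian link. Let $\Delta$ be an arc outside $B$ with its end points on $\p B$, and radial near them. Assume that $\Delta$ either lies in the regular part of $g(L)$ or is disjoint from $g(L)$. The radial primitive of $\om$ extends to a primitive near $B\cup\Delta$ with integral zero over $\Delta$. Thus \cite[Lemma 3.1]{EM} gives the following.

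\begin{Lemma}\label{lm:handle}
Every neighborhood of $B\cup\Delta$ contains a Weinstein domain $V$, obtained from $B$ by attaching a $1$-handle with core $\Delta$, whose Liouville field is radial on $B$ and tangent to $g(L)$.
\end{Lemma}

The Liouville flow gives a contact embedding of $\p B\setminus\p\Delta$ into $\p V$. It also embeds $(-\infty,0]\times\p V$ into $V$, and in this collar $g(L)$ is a cylinder.

\begin{Lemma}\label{lm:join}
Let $B$ consist of two balls, with links $\Lambda_1$ and $\Lambda_2$, joined by an arc $\Delta$ disjoint from $g(L)$. Let $\Sigma\subset\R^4$ be a conical surface which outside a compact set is the cone over the split union of $\Lambda_1$ and $\Lambda_2$. Then the two cones can be replaced, inside $V$, by a copy of $\Sigma$.
\end{Lemma}
\begin{proof}
The boundary $\p V$ is the standard contact sphere, and $g(L)$ meets it in the split union. Move this link by a Legendrian isotopy into the image of the first sphere, and insert the corresponding cylinder into the collar. Below the cylinder, continue along the Liouville flow. This gives a cone in the first ball, whose tip we replace by a small copy of $\Sigma$.
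\end{proof}

\begin{Lemma}\label{lm:moves}
The following moves can be applied to a conical surface. They preserve its homology class and create no double points other than those mentioned.
\begin{enumerate}
\item[(a)] Turn a regular point into a conical point with link $U_*$, creating one positive double point.
\item[(b)] Turn a link $S_+S_-\Lambda$ into $\Lambda$, creating one negative double point. For $\Lambda=U$ the point becomes regular, and we call this \emph{smoothing}.
\item[(c)] Replace two small discs by a tube with one conical point, with link $U_*$. The tube can be attached with either relative orientation.
\item[(d)] Resolve a double point, lowering $\chi(L)$ by $2$. For a positive double point, or if orientations are disregarded, no conical point appears. A negative double point can be resolved compatibly with the orientation by creating a conical point of depth $4$.
\item[(e)] Move a zigzag from the link of one point to the link of another point on the same component of $L$.
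\end{enumerate}
\end{Lemma}
\begin{proof}
For (a) and (b), insert one of the cylinders with a single double point. Move (c) follows from Lemmas \ref{lm:pants}(1) and \ref{lm:join}. Move (d) is Polterovich's surgery \cite{Po}, respectively Lemma \ref{lm:pants}(2).

For (e), first insert a cylinder so that the zigzag lies in a small chart of the sphere. Apply Lemma \ref{lm:handle} to an arc in the surface that joins the two balls and avoids this chart. Remove the zigzag from the first link, add one of the same sign to the second, and extend both changes along the Liouville flow. The old and the new boundary knots in $\p V$ are stabilizations of the same knot at different places, so they are Legendrian isotopic. Inserting the cylinder of this isotopy into the collar restores the surface near $\p V$.

Each move takes place in a ball, so it preserves the homology class.
\end{proof}

By (e), every conical surface can be changed so that all its conical points have depth $1$. We may then take each of them to be the Schoen--Wolfson cone \cite{SW}
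\begin{equation}\label{eq:cone}
\mathcal C=\big\{(\sqrt2\,re^{i\theta},\,re^{-2i\theta})\colon r\ge0\big\}=\{z_2=\Phi(z_1)\},\qquad\Phi(z)=\frac{\bar z^2}{\sqrt2\,|z|},
\end{equation}
whose link is an unknot with $\tb=-2$. It will be important that $\mathcal C$ is a graph over the $z_1$-plane.

\subsection{Reaching a prescribed Hamiltonian regular homotopy class}
We recall the Gromov--Lees $h$-principle \cite{Gr,Le,EMi}. Let $F\colon L\to X$ be a Lagrangian immersion near $\p L$, with $[F^*\om]=0$ in $H^2(L,\p L;\R)$. If $dF\otimes\C$ extends from the boundary to an isomorphism $TL\otimes\C\to F^*TX$, then $F$ is homotopic rel $\p L$ to a Lagrangian immersion. For an oriented surface this condition means that the relative first Chern number vanishes. The statement also holds with parameters.

\begin{Lemma}\label{lm:GL}
Let $F$ be a homotopy between Lagrangian immersions of a closed surface, with $\mu(F)=0$ and $\alpha(F)=0$. Then its ends are Hamiltonian regularly homotopic.
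\end{Lemma}
\begin{proof}
The map $\det\colon U(2)\to U(1)$ is $3$-connected. So $\mu(F)=0$ implies that $F$ is homotopic, with fixed ends, to a Lagrangian regular homotopy $f_t$. Represent its flux up to time $t$ by closed forms $\beta_t$ with $\beta_0=\beta_1=0$. Extend the $f_t$ to symplectic immersions $\Psi_t$ of a disc bundle in $T^*L$.

The $C^0$-dense parametric $h$-principle for Legendrian immersions into $J^1L$ \cite{EMi} gives exact Lagrangian immersions $i_t\colon L\to T^*L$ close to the graphs of $\beta_t$, with $i_0=i_1$ the zero section. The fiberwise translates $i_t-\beta_t$ lie in the disc bundle and have flux $-[\beta_t]$. Hence $\Psi_t\circ(i_t-\beta_t)$ is a Hamiltonian regular homotopy.
\end{proof}

\begin{prop}\label{prop:ham}
Let $g\colon L\to X$ be a closed connected conical surface with a single conical point $p$, with link $U_*$. Then every Lagrangian immersion $f$ homotopic to $g$ is Hamiltonian regularly homotopic to one whose double points are those of $g$ and one more, which is negative if $L$ is oriented.
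\end{prop}
\begin{proof}
Choose a homotopy $F$ from $f$ to a smoothing of $g$. The classes $\mu(F)$ and $\alpha(F)$ are determined by loops that avoid $p$, so they do not depend on the size of the smoothing. By Lemma \ref{lm:GL} it suffices to make them vanish by changing $g$ away from $p$, without creating double points. The duals of cooriented simple closed curves generate $H^1(L;\Z)$. So it is enough to change $\mu(F)$ and $\alpha(F)$ by arbitrary multiples of the dual of one such curve $\delta$.

Arrange that the link of $p$ has a zigzag in a small chart. Isotope $\delta$ so that it avoids the double points and passes through $p$ along two radii that miss this chart. Apply Lemma \ref{lm:handle} to a ball about $g(p)$ and to the rest of $\delta$. Then $g(L)\cap\p V$ consists of two knots $K$ and $K'$, both parallel to $\delta$ in $L$. One of them, say $K$, contains the zigzag, so it is stabilized in $Y=\p V\setminus K'$. The surface meets $(-\infty,0)\times Y$ only in the cylinder over $K$. Lemma \ref{lm:twist} now provides the required change. It leaves a smaller conical neighborhood of $p$ intact, so we can proceed to the next curve.
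\end{proof}

\subsection{Cancelling double points in blocks}
In this subsection all surfaces are oriented. The \emph{cost} of a modification of $g$ is the increase in $k(g)-\chi(L)$. Thus resolving one double point costs at most $6$.

Fix a small universal constant $\epsilon_0>0$. A \emph{block} of size $a\times b$ is a Darboux chart $\{(x,y)\in\R^2\times\R^2\colon|x|,|y|\le r\}$ in which the surface consists of the discs
\[
\{y=(j\tau,0)\},\quad0\le j<a,\qquad\text{and}\qquad\{x=(l\tau,0)\},\quad0\le l<b.
\]
Here $(a+b)\tau\le\epsilon_0r$, and parallel discs are oriented alike. The $ab$ double points of a block have the same sign, which we call the sign of the block.

\begin{Lemma}\label{lm:split}
By a regular homotopy inside a block that creates no double points, one can
\begin{enumerate}
\item give the spacing any smaller positive value in the chart of radius $r/2$;
\item split the block into disjoint blocks of sizes $a'\times b$ and $(a-a')\times b$, and similarly in the other direction.
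\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\sigma$ be a non-decreasing function equal to $0$ on $[0,r/2]$ and to $1$ near $r$. For $\eta\in(0,1]$ put
\[
\kappa(x)=x_1\big(\eta+(1-\eta)\sigma(|x|)\big).
\]
Then $\p\kappa/\p x_1>0$, and $|d\kappa|$ is bounded independently of $\eta$ and $r$. Replace the $j$-th disc of the first family by the graph of $j\tau\,d\kappa$, and treat the second family in the same way. Discs of one family stay disjoint. Since $\epsilon_0$ is small, discs of different families meet only in the chart of radius $r/2$. There they are flat, with spacing $\eta\tau$. This proves (1).

For (2), use the graph of $(j-1)\tau\,d\kappa+\tau\,dx_1$ instead when $j\ge a'$. This retains one gap of width $\tau$. For small $\eta$ we get two blocks in charts of radius $\tau/3$.
\end{proof}

\begin{Lemma}\label{lm:cancel}
There is a universal constant $K$ with the following property. A positive and a negative block of the same size $a\times b$ can be removed at a cost of at most $K(a+b)$. This preserves the homology class and all other double points and blocks, and does not increase the number of components.
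\end{Lemma}
\begin{proof}
\emph{Step 1: a model.} Consider the split union in $S^3$ of the links of a positive and a negative double point. Write it as $\Lambda_P\cup\Lambda_Q$, where $\Lambda_P$ comes from the two planes $\{y=0\}$ and $\Lambda_Q$ from the two planes $\{x=0\}$. Each of $\Lambda_P$ and $\Lambda_Q$ is a split union of two copies of $U$, and their linking number is $1-1=0$.

Map a connected oriented surface to $\R^4$ so that it is the cone over $\Lambda_Q$ outside a compact set. Its symplectic area vanishes by Stokes' formula. Its relative Chern number vanishes because $\rot(U)=0$. The Gromov--Lees theorem makes it a Lagrangian immersion. Moves (d) and (e) then give a connected \emph{embedded} conical surface $\Sigma_Q$ whose conical points are copies of $\mathcal C$.

Since $\Sigma_Q$ is connected, $H_1(\R^4\setminus\Sigma_Q)\cong\Z$ is detected by the linking number. So $\Lambda_P$ is null-homologous in $\R^4\setminus\Sigma_Q$. We repeat the construction in this symplectic manifold. The result is a connected embedded conical surface $\Sigma_P$ with ends $\Lambda_P$, disjoint from $\Sigma_Q$. We fix these two surfaces once and for all.

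\emph{Step 2: inserting the model.} Join the centers of the two blocks by an arc that leaves each chart along the diagonal $x=y$. Outside the two charts, let it avoid the surface and the other blocks. It then misses the outer halves of all the discs in Lemma \ref{lm:split}(1), for every $\eta$. In the inner half of each chart, consider for the moment only the planes $\{y=0\}$ and $\{x=0\}$. By Lemma \ref{lm:join} we replace these four planes, near the arc, by a copy of $\Sigma_P\sqcup\Sigma_Q$.

\emph{Step 3: parallel copies.} Let $\Sigma_P$ have genus $\gamma$ and $k$ conical points. Since $\tb(\Lambda_P)=-2$, formula \eqref{eq:tb} gives $-2=-\chi(\Sigma_P)-k$, that is, $k=2\gamma+2$.

Abstractly, $\Sigma_P$ is obtained from two planes by attaching $\gamma+1$ tubes. Start with the function $x_1$ on the two planes. Attach each tube between points with different values of $x_1$, and extend the function monotonically along it. This gives a Morse function $H$ on $\Sigma_P$, equal to $x_1$ on the ends, whose critical points are $2\gamma+2=k$ saddles.

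On the cone \eqref{eq:cone} we have $\Re z_2=r\cos2\theta$, which is a standard saddle in the coordinate $\sqrt r\,e^{i\theta}$. After a compactly supported reparameterization we may therefore assume that the saddles of $H$ lie at the conical points, and that $H=\Re z_2+\mathrm{const}$ near each of them. Extend $H$ to a neighborhood of $\Sigma_P$ in $X$, using the same linear formulas near the conical points and on the ends.

Near a conical point, the Hamiltonian flow of $H$ is a translation in $z_2$, and it takes the graph $\mathcal C$ to pairwise disjoint copies. Elsewhere the flow is transverse to $\Sigma_P$, because $H|_{\Sigma_P}$ has no other critical points. For small equally spaced times we thus get $a$ disjoint copies of $\Sigma_P$, whose ends are the equally spaced planes $\{y=(j\tau',0)\}$. In the same way we get $b$ disjoint copies of $\Sigma_Q$. If $\tau'$ is small, these miss the copies of $\Sigma_P$.

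By Lemma \ref{lm:split}(1) we may give both blocks the spacing $\tau'$. We then replace their inner parts by these $a+b$ disjoint surfaces. Each of them has a cost determined by the model.
\end{proof}

\begin{prop}\label{prop:linear}
Let $X$ be as in Theorem \ref{thm:main}. There is a constant $C_0$ such that every class $A\ne0$ with $\om(A)=c_1(A)=0$ is represented by a closed oriented conical surface whose double points all have the same sign, and whose depth, total genus and number of components are at most $C_0\|A\|$.
\end{prop}
\begin{proof}
Choose generators $A_1,\dots,A_\ell$ of the group of classes with $\om=c_1=0$. By the Gromov--Lees theorem they are represented by Lagrangian immersions of tori, which we put in general position. Write $A=\sum n_iA_i$ with $W=\sum|n_i|$ bounded by a constant times $\|A\|$.

At each double point of the union of the tori, choose a Darboux chart in which the sheets are $\{y=0\}$ and $\{x=0\}$. On each torus choose a nowhere vanishing closed $1$-form whose graph is, in these charts, the translate of the sheet in the $y_1$-direction or the $x_1$-direction respectively. Take $|n_i|$ suitably oriented graphs of small, equally spaced multiples of the form on the $i$-th torus. Their union represents $A$, has $W$ components, and has $k=\chi=0$. Its double points form a bounded number of blocks, with sides at most $W$.

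We claim that if blocks of both signs are present, then the number of blocks can be lowered at a cost of at most $(4K+6)W$, keeping all sides at most $W$. Take blocks of opposite signs and sizes $a\times b$ and $c\times d$, with $ab\ge cd$. Put $b'=\lceil cd/a\rceil\le b$. Split the first block into blocks of sizes $a\times b'$ and $a\times(b-b')$, and set the second piece aside. The numbers of double points in the blocks $a\times b'$ and $c\times d$ differ by less than $W$.

We run a Euclidean algorithm on these two blocks. Let $a_1\times b_1$ and $a_2\times b_2$ be their current sizes. Split off a block of size $\min(a_1,a_2)\times\min(b_1,b_2)$ from each, and cancel these by Lemma \ref{lm:cancel}. There are two cases.
\begin{itemize}
\item Neither rectangle contains the other, say $a_1>a_2$ and $b_1<b_2$. Then blocks of sizes $(a_1-a_2)\times b_1$ and $a_2\times(b_2-b_1)$ remain, and we continue with them. The step costs at most $K(a_2+b_1)$, and the sum of the four sides drops by exactly $a_2+b_1$.
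\item One rectangle contains the other. Then one block is used up and we stop. The difference between the two numbers of double points never changes, so fewer than $W$ double points remain. We resolve them by move (d).
\end{itemize}
The sum of the four sides starts at no more than $4W$. So the cancellations cost at most $4KW$ in total, and the claim follows.

After a bounded number of applications of the claim, all double points have the same sign. No step increases the number of components, and throughout we have $k\ge0$ and $\chi\le0$. Hence the bound on the cost gives the bounds on depth and genus.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
If $X$ is simply connected, then maps of a closed connected surface $L$ to $X$ are classified up to homotopy by their homology class. This class is integral if $L$ is oriented and mod $2$ otherwise. So in Proposition \ref{prop:ham} we only need to match the class and the topological type of $L$.

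\begin{Lemma}\label{lm:or}
Let $X$ be simply connected. Suppose that a class $A$ with $c_1(A)=0$ is represented by a closed oriented conical surface with $r$ components, total genus $\gamma$, depth $k$, and with $p$ positive and $m$ negative double points. Let $f$ be a Lagrangian immersion in the class $A$ of a connected oriented surface of genus $\gamma'$, where $\gamma'>\gamma$ or $\gamma'=\gamma=0$. Then $f$ is Hamiltonian regularly homotopic to an immersion which either has no positive double points, or has at most $m+k/2+r$ negative ones. If $p=0$, the first alternative holds.
\end{Lemma}
\begin{proof}
Suppose that $\gamma'>\gamma$. Attach $r$ tubes by move (c) to get a connected surface of genus $\gamma+1$. Gather all zigzags at one point by move (e). Its link has depth $k+2r$, and has rotation number $0$ by \eqref{eq:rot}. Move (b) reduces it to $U_*$, creating $k/2+r-1$ negative double points.

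Now raise the genus to $\gamma'$ one step at a time. As long as there is a positive double point, resolve it. After that, attach a tube and smooth its conical point. Finally apply Proposition \ref{prop:ham}.

If $\gamma'=\gamma=0$, attach only $r-1$ tubes, gather the zigzags, and remove the conical point by move (b). Then apply Lemma \ref{lm:GL}, noting that $H^1(S^2)=0$.
\end{proof}

\begin{Lemma}\label{lm:nonor}
Let $X$ be simply connected. Suppose that $a\in H_2(X;\Z_2)$ is represented by a closed connected non-orientable conical surface $L_0$ with at most one double point and a single conical point, with link $U_*$. Then \eqref{eq:N} holds in the class $a$ for all non-orientable $L$ with $\chi(L)\le\chi(L_0)$.
\end{Lemma}
\begin{proof}
If there is a double point, resolve it. If there is none, create two by moves (a) and (b), and resolve one of them. In both cases we obtain a surface of the same kind with $\chi$ lowered by $2$. The normal bundle of a Lagrangian immersion is isomorphic to its tangent bundle, so $\chi(L)\equiv a\cdot a\equiv\chi(L_0)$ mod $2$. By iteration we therefore reach $L$. Proposition \ref{prop:ham} gives $s(f)\le2$, and $s(f)\equiv I(f)$ mod $2$.
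\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For (1), resolving the double points of $f$ shows that its class $a$ contains an embedded non-orientable Lagrangian. Take one with Euler characteristic $\chi_a$, and apply move (a) and Lemma \ref{lm:nonor}. This proves \eqref{eq:N} for $\chi(L)\le\chi_a$, as stated in Remark \ref{rem:threshold}. There are only finitely many classes $a$, so (1) follows.

For (2), note that $\om(A)=c_1(A)=0$. Apply Lemma \ref{lm:or} to the surface from Proposition \ref{prop:linear}, or to a small embedded torus if $A=0$. This surface has $p=0$ or $m=0$. So if the genus of $L$ exceeds $1+C_0\|A\|$, we get an immersion $f_1$, Hamiltonian regularly homotopic to $f$, whose numbers $p_1,m_1$ of positive and negative double points satisfy
\[
p_1=0\qquad\text{or}\qquad m_1\le2C_0\|A\|.
\]
Hence $\SI(f_1)=|I(f)|+2\min(p_1,m_1)\le|I(f)|+4C_0\|A\|$. If moreover $I(f)=p_1-m_1\le-2C_0\|A\|$, then $p_1=0$ in both cases, and $\SI(f_1)=|I(f)|$.\qed

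\subsection{Proof of Theorem \ref{thm:sharp}}
We use the adjunction inequality for immersed surfaces in the manner of \cite{FS}. The primitive homology of a quartic K3 surface contains a hyperbolic plane, and hence a class $B$ with $B\cdot B=4$ and $\om(B)=0$. Let $X$ be the blow-up of the quartic in two small balls of equal size, and put $A=B+E_1-E_2$. Then $A\cdot A=2$ and $\om(A)=c_1(A)=0$. The required immersions exist by the Gromov--Lees theorem.

Suppose that such an immersion in the class $dA$ has genus $g$, and has $p$ positive and $m$ negative double points. By \eqref{eq:I} we have $g+p=d^2+1+m$. Resolve the positive double points and blow up the negative ones smoothly. The two sheets at a negative double point contribute opposite multiples of the exceptional class. So we get an embedded surface of genus $g+p\ge1$ in the class $dA$, in a further blow-up of the K3 surface.

By the blow-up formula \cite{FS}, every sum of all the exceptional classes with signs $\pm1$ is a Seiberg--Witten basic class. One of these has intersection number $2d$ with $dA$. The adjunction inequality \cite{KM,MST} gives $2(g+p)-2\ge2d^2+2d$, that is, $m\ge d$. Thus $p+m=I(f)+2m\ge I(f)+2d$.\qed

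\subsection{Proof of Theorem \ref{thm:all}}
Let $L$ be oriented, and suppose first that $A=f_*[L]$ vanishes. A sphere is Hamiltonian regularly homotopic to a small Whitney sphere by Lemma \ref{lm:GL}, so $s(f)=1=|I(f)|$. For a torus, move (a) applied to a small embedded torus and Proposition \ref{prop:ham} give $s(f)\le2$. For higher genus, Lemma \ref{lm:or} applied to the embedded torus gives $s(f)=|I(f)|$.

If $A\ne0$, then by Lemma \ref{lm:or} it suffices to represent $A$ by a union of conical spheres with only negative double points. We have $\om(A)=c_1(A)=0$. This excludes $\C P^2$, and also $S^2\times S^2$ with unequal areas. In $T^*S^2$, and in $S^2\times S^2$ with equal areas, it forces $A$ to be a multiple of the zero section or of the antidiagonal. Take graphs of small multiples of the differential of a height function on this sphere. Any two of them meet in two points, both negative. Blow-ups of $\R^4_\st$ are treated in Proposition \ref{prop:blowup}.

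Let now $L$ be non-orientable. We supply the surface $L_0$ of Lemma \ref{lm:nonor} in each class.
\begin{itemize}
\item For the zero class, attach an orientation-reversing tube to a Whitney sphere by move (c).
\item For the classes of the zero section of $T^*S^2$ and of the antidiagonal, attach such a tube to the embedded sphere.
\item For the non-zero class of $\C P^2$, apply move (a) to $\R P^2$.
\item The class of each factor of $S^2\times S^2$ contains an embedded Lagrangian Klein bottle \cite[Lemma 2.5]{Ev}. Apply move (a) to it.
\end{itemize}
In each case $L_0$ is a projective plane or a Klein bottle, so Lemma \ref{lm:nonor} covers every possible $L$.\qed

\subsection{Proof of Theorem \ref{thm:homotopy}}
We may assume that $\SI(g)=s(g)$. Apply move (a) to $g$, and then Proposition \ref{prop:ham}.\qed

\appendix
\section{Explicit spheres in blow-ups}\label{sec:explicit}
For $u\ne0$ let $S_u$ be the circle $\{\pi|z_1|^2=|u|\}$, oriented counterclockwise if $u>0$ and clockwise otherwise. The product of $S_u$ with an oriented path in the $z_2$-plane is an oriented Lagrangian surface in $\C^2$. We call it a \emph{cylinder of weight $u$}.

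\subsection{Merging two cylinders}
\begin{Lemma}\label{lm:merge}
Let $u$, $v$ and $u+v$ be non-zero. There is an embedded oriented conical pair of pants in $\C^2$ whose ends are cylinders of weights $u$ and $v$ over two incoming rays, in either order, and a cylinder of weight $u+v$ over an outgoing ray.
\end{Lemma}
\begin{proof}
The slices $\{\Re z_2=t\}$ of the cone \eqref{eq:cone} project to the level sets of $\Re\Phi$. For $t=0$ this is a pair of crossing lines, and for $t>0$ and $t<0$ we get its two resolutions. Extend the cross to a curve $\Gamma$ in the $z_1$-plane consisting of two embedded loops that meet only at $0$. Near $0$ each loop should bound one of the two sectors $\{\Re\Phi>0\}$. Place the loops side by side if $uv>0$, and one inside the other if $uv<0$. They can then be chosen to enclose the signed areas $u$ and $v$, with orientations induced from an orientation of $\mathcal C$.

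Let $G$ be a compactly supported function, smooth on $\C\setminus\{0\}$ and equal to $\Im\Phi$ near $0$. Let $\varphi_t$ be its Hamiltonian flow, with the sign for which $(w,t)\mapsto(\varphi_t(w),t+iG(w))$ is Lagrangian on curves. Since $\mathcal C$ is Lagrangian, $\varphi_t$ raises $\Re\Phi$ at unit speed near $0$. So for small $|t|$, the suspension of $\Gamma$ minus a small disc about $0$ fits together with $\mathcal C$. The union is an embedded conical pair of pants. Its slices are two disjoint simple closed curves for $t>0$, and one such curve for $t<0$. By Stokes' formula they enclose the signed areas $u$, $v$ and $u+v$.

Cut off the Hamiltonian in $t$, so that the ends become products of these curves with rays. The two curves at $t>0$ are disjoint, so their rays can be bent apart in either order. Far out along each ray, the suspension of a Hamiltonian isotopy makes the curve round and centered at $0$. Finally, direct the rays from $t>0$ towards $t<0$.
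\end{proof}

\subsection{Assembling the spheres}
\begin{prop}\label{prop:blowup}
Let $X$ be a blow-up of $\R^4_\st$ in finitely many balls. Every class $A\ne0$ with $\om(A)=0$ is represented by a union of oriented conical spheres with only negative double points.
\end{prop}
\begin{proof}
Let $m_i$ be the area of the exceptional sphere $E_i$. By the uniqueness of blow-ups \cite{McD}, we may take the balls to be round, with centers $(0,w_i)$ far apart on a line. Put $b_i=A\cdot E_i$. Then $A=-\sum b_iE_i$, so $\sum b_im_i=0$.

A cylinder of weight $\pm m_i$ over a ray from $w_i$ meets the closed $i$-th ball in one Hopf circle, and this circle is collapsed in $X$. Near the resulting point there are Darboux coordinates $(\zeta_1,\zeta_2)$ given by
\begin{align*}
\pi|\zeta_1|^2&=\pi|z_1|^2+\pi|z_2-w_i|^2-m_i,&\arg\zeta_1&=\arg z_1,\\
|\zeta_2|&=|z_2-w_i|,&\arg\zeta_2&=\arg(z_2-w_i)-\arg z_1.
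\end{align*}
In these coordinates $E_i=\{\zeta_1=0\}$, and the cylinder over the ray of argument $\vartheta$ becomes the plane $\{\zeta_2=e^{i\vartheta}\bar\zeta_1\}$. Oriented by $\zeta_1$, which corresponds to the weight $m_i$, this plane meets $E_i$ once positively. Two such planes with the same weight meet negatively, because they are graphs whose difference is antilinear.

Draw $|b_i|$ paths from each $w_i$, straight near $w_i$, and give them the weight $\operatorname{sign}(b_i)m_i$. Choose them disjoint away from their initial points, avoiding the projections of the other balls, and fanning out into a half-plane. The cylinders over them close up to discs in $X$.

Now merge the paths one after another, in their planar order, using Lemma \ref{lm:merge}. There is room for this since the paths can be taken as long and as far apart as we like. Whenever the accumulated weight and the next weight add up to zero, join the two paths directly instead, and start again with the following path. The sum of all the weights is zero, so the result is a closed oriented surface.

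Each component is a tree of pairs of pants capped by discs, and hence a sphere. The surface has intersection number $b_i$ with $E_i$, so it represents $A$. Its only self-intersections are those between the planes above. After a small perturbation they are negative double points.
\end{proof}

\begin{thebibliography}{EEMS}
\bibitem[Ch]{Ch} B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. 10 (2010).
\bibitem[DHL]{DHL} B.~Dai, C.-I.~Ho and T.-J.~Li, \emph{Non-orientable Lagrangian surfaces in rational 4-manifolds}, arXiv:1902.08901.
\bibitem[DR1]{DR1} G.~Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. 14 (2016).
\bibitem[DR2]{DR2} G.~Dimitroglou Rizell, \emph{Lagrangian approximation of totally real concordances}, preprint (2024).
\bibitem[EEMS]{EEMS} T.~Ekholm, Y.~Eliashberg, E.~Murphy and I.~Smith, \emph{Constructing exact Lagrangian immersions with few double points}, Geom. Funct. Anal. 23 (2013); arXiv:1303.0588.
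\bibitem[EHK]{EHK} T.~Ekholm, K.~Honda and T.~K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. 18 (2016).
\bibitem[EF]{EF} Y.~Eliashberg and M.~Fraser, \emph{Topologically trivial Legendrian knots}, J. Symplectic Geom. 7 (2009).
\bibitem[EMi]{EMi} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-principle}, Amer. Math. Soc., 2002.
\bibitem[EM]{EM} Y.~Eliashberg and E.~Murphy, \emph{Lagrangian caps}, Geom. Funct. Anal. 23 (2013); arXiv:1303.0586.
\bibitem[Ev]{Ev} J.~D.~Evans, \emph{A Lagrangian Klein bottle you can't squeeze}, arXiv:2009.01546.
\bibitem[FS]{FS} R.~Fintushel and R.~Stern, \emph{Immersed spheres in 4-manifolds and the immersed Thom conjecture}, Turkish J. Math. 19 (1995).
\bibitem[Gi]{Gi} A.~Givental, \emph{Lagrangian imbeddings of surfaces and unfolded Whitney umbrella}, Funct. Anal. Appl. 20 (1986).
\bibitem[Gr]{Gr} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.
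\bibitem[KM]{KM} P.~Kronheimer and T.~Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994).
\bibitem[Le]{Le} J.~A.~Lees, \emph{On the classification of Lagrange immersions}, Duke Math. J. 43 (1976).
\bibitem[LS]{LS} Y.~Lekili and N.~Sheridan, \emph{Rigidity, flexibility, and a sign error}, arXiv:2610.30976.
\bibitem[Lin]{Lin} F.~Lin, \emph{Exact Lagrangian caps of Legendrian knots}, J. Symplectic Geom. 14 (2016); arXiv:1309.5101.
\bibitem[McD]{McD} D.~McDuff, \emph{From symplectic deformation to isotopy}, in Topics in symplectic 4-manifolds, International Press, 1998.
\bibitem[MST]{MST} J.~Morgan, Z.~Szab\'o and C.~Taubes, \emph{A product formula for the Seiberg--Witten invariants and the generalized Thom conjecture}, J. Differential Geom. 44 (1996).
\bibitem[NS]{NS} S.~Nemirovski and K.~Siegel, \emph{Rationally convex domains and singular Lagrangian surfaces in $\C^2$}, Invent. Math. 203 (2016).
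\bibitem[Po]{Po} L.~Polterovich, \emph{The surgery of Lagrange submanifolds}, Geom. Funct. Anal. 1 (1991).
\bibitem[Sa]{Sa} D.~Sauvaget, \emph{Curiosit\'es lagrangiennes en dimension 4}, Ann. Inst. Fourier 54 (2004).
\bibitem[SW]{SW} R.~Schoen and J.~Wolfson, \emph{Minimizing area among Lagrangian surfaces: the mapping problem}, J. Differential Geom. 58 (2001).
\end{thebibliography}

\end{document}
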